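\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cbar}{\overline{\mathbb{C}}}
\newcommand{\hyp}{\mathbb{H}^3}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\tiles}{\mathcal{A}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Schlicht projective structures and Teichm\"uller space]{The interior of the space of schlicht projective structures and the Teichm\"uller space of a Fuchsian group}
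\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bers embedding realizes the Teichm\"uller space $T(\Gamma)$ of a Fuchsian group as an open subset of the set $S(\Gamma)$ of $\Gamma$-invariant Schwarzian derivatives of univalent functions. Gehring, Shiga and Sugawa proved that $T(\Gamma)$ is the whole interior of $S(\Gamma)$ for the trivial group and for large classes of finitely generated groups, and it has been an open problem whether this holds for every $\Gamma$. We show that it does not. We construct torsion-free Fuchsian groups, of the first and of the second kind, for which the interior of $S(\Gamma)$ has a component disjoint from the closure of $T(\Gamma)$. The examples are obtained by sewing an infinite chain of surfaces inside the quotient of the ordinary set of a Schottky group.
\end{abstract}

\maketitle

\begin{section}{Introduction}\label{se:intro}
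\begin{subsection}{Motivation and statement of results}
Let $\Gamma$ be a Fuchsian group acting on the unit disk $\disk$. Let $B(\Gamma)$ be the Banach space of holomorphic functions $\varphi$ on $\disk$ such that $(\varphi\circ\gamma)(\gamma')^2=\varphi$ for all $\gamma\in\Gamma$ and
\[ \|\varphi\|=\sup_{z\in\disk}\,(1-|z|^2)^2|\varphi(z)|<\infty. \]
Let $S(\Gamma)\subset B(\Gamma)$ consist of those $\varphi$ which are the Schwarzian derivative $\Sch(f)$ of a univalent map $f:\disk\to\cbar$. These are the schlicht projective structures on $\disk/\Gamma$. Requiring that $f$ have a quasiconformal extension compatible with $\Gamma$ gives the Bers model $T(\Gamma)$ of Teichm\"uller space. The set $S(\Gamma)$ is closed and $T(\Gamma)$ is open; see \cite{Lehto,SugawaSurvey}.

Two questions about these sets grew out of the work of Bers \cite{Bers}. The first is whether $T(\Gamma)$ is dense in $S(\Gamma)$. Gehring \cite{Gehring78} showed that it is not when $\Gamma$ is trivial, and Thurston \cite{Thurston} found isolated points in that case. Density also fails for all groups of the second kind (Sugawa \cite{Sugawa92}) and for some infinitely generated groups of the first kind (Matsuzaki \cite{Matsuzaki}).

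The second question is whether
\begin{equation}\label{eq:problem}
 \Int S(\Gamma)=T(\Gamma)
\end{equation}
for every Fuchsian group, the interior being taken in $B(\Gamma)$. In other words, must a map whose univalence survives all small invariant perturbations have a quasiconformal extension? Gehring \cite{Gehring77} proved (\ref{eq:problem}) for the trivial group, Shiga \cite{Shiga} for finitely generated groups of the first kind, and Sugawa \cite{Sugawa95} for finitely generated purely hyperbolic groups of the second kind. For arbitrary $\Gamma$, Zhuravlev \cite{Zhuravlev} proved that $T(\Gamma)$ is a connected component of $\Int S(\Gamma)$. The general problem is discussed in \cite{Sugawa95}. To the best of our knowledge it has remained open, and we answer it in the negative.

\medskip
\noindent{\bf Results}:
\begin{enumerate}
\item There is a torsion-free Fuchsian group of the second kind for which (\ref{eq:problem}) fails. (Theorem \ref{th:second}).
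\item There is a torsion-free Fuchsian group of the first kind for which (\ref{eq:problem}) fails. (Theorem \ref{th:first}).
\item For both groups, $\Int S(\Gamma)$ has a component which is disjoint from the closure of $T(\Gamma)$. Thus density fails on an open set. Every point of this component is obtained by deforming a complementary Riemann surface and sewing it back. (Theorem \ref{th:component} and Corollary \ref{co:density}).
\end{enumerate}
Both groups are infinitely generated. We make no claim about the finitely generated groups not covered by \cite{Shiga,Sugawa95}.

Section \ref{se:component} adapts an argument from the work of Radnell and Schippers on rigged annuli \cite{RS}. They sew caps onto an annulus and record a deformation of the annulus by the conformal maps of the caps. The condition that the caps do not overlap is open in a Banach space of holomorphic functions. A complex line in that space moves the caps holomorphically, and the extended lambda-lemma converts this motion into a deformation of the annulus. So a surface can account for an open set of univalent maps of its complement without being the mirror image of that complement.

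Our construction has an analogous cap, of infinite topological type, sewn together from a chain of pieces. The difficulty is to prove that non-overlapping is still an open condition, since a perturbation of one piece is passed on to all the later ones. In our example it is passed on through relations
\[ a_{n+1}=a_nb_na_n^{-1} \]
in the holonomy group. The elements $a_0$ and $b_n$ are represented by loops of bounded length in the cap, so a small change of the Schwarzian changes them little. The loops representing $a_n$ become arbitrarily long, and this prevents the domain from being a quasidisk. We choose the group so that the recursion, in the natural moving frame, sits at a fixed point with nilpotent derivative. The errors in $a_n$ are then damped.

Several other tools are borrowed. Osculating M\"obius transformations are used as in Thurston \cite{Thurston}. The nested disk argument in Theorem \ref{th:criterion} is of the kind familiar from the structural stability of expanding groups \cite{Sullivan}. Reflection in a chain of circles is a classical construction \cite{Maskit}.

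The remainder of Section \ref{se:intro} fixes notation. Section \ref{se:criterion} gives a sufficient condition for a point to be interior to $S(\Gamma)$. The example of the second kind is constructed in Section \ref{se:second}, and the example of the first kind in Section \ref{se:first}. Section \ref{se:component} describes the new component.
\end{subsection}

\begin{subsection}{Schwarzian derivatives on an invariant domain}
It is convenient to work on the image of the univalent map.

\begin{definition}
An \emph{invariant domain} is a pair $(U,G)$, where $U\subsetneq\C$ is a simply connected domain and $G$ is a group of M\"obius transformations which preserves $U$ and acts on it freely and properly discontinuously.
\end{definition}

Write $\delta(z)=\delta_U(z)$ for the Euclidean distance from $z\in U$ to $\partial U$. The hyperbolic density $\varrho_U$, normalized by $\varrho_\disk(z)=(1-|z|^2)^{-1}$, satisfies $1/(4\delta)\le\varrho_U\le1/\delta$. Let $B(U,G)$ be the space of $G$-invariant holomorphic quadratic differentials $\psi$ on $U$ with $\|\psi\|=\sup\varrho_U^{-2}|\psi|<\infty$. For each such $\psi$ choose a locally injective meromorphic function $u_\psi$ on $U$ with $\Sch(u_\psi)=\psi$. It is unique up to composition on the left with a M\"obius transformation, and
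\[ u_\psi\circ g=\rho_\psi(g)\circ u_\psi,\qquad g\in G, \]
for a homomorphism $\rho_\psi:G\to\mathrm{PSL}_2(\C)$.

Let $f:\disk\to U$ be a Riemann map. The \emph{Fuchsian model} of $(U,G)$ is the torsion-free group $\Gamma=f^{-1}Gf$, and $\Sch(f)\in S(\Gamma)$. The map $\psi\mapsto(\psi\circ f)(f')^2$ is an isometry of $B(U,G)$ onto $B(\Gamma)$, and $\Sch(u_\psi\circ f)=\Sch(f)+(\psi\circ f)(f')^2$. This gives the following reduction.

\begin{proposition}\label{pr:reduction}
Suppose that $u_\psi$ is injective for all $\psi\in B(U,G)$ of sufficiently small norm, and that $U$ is not a quasidisk. Then $\Sch(f)\in\Int S(\Gamma)\setminus T(\Gamma)$.
\end{proposition}

We will use two classical facts. By Nehari's theorem \cite{Lehto}, a meromorphic function on a round disk whose Schwarzian has norm at most $2$ is injective. By \cite{GO}, if $U\subset\C$ is a quasidisk, then there is a constant $C$ such that the hyperbolic distance $d_U$ satisfies
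\begin{equation}\label{eq:GO}
 d_U(z,z')\le C\log\left(1+\frac{|z-z'|}{\min(\delta(z),\delta(z'))}\right)+C .
\end{equation}
\end{subsection}
\end{section}

\begin{section}{A criterion for the stability of univalence}\label{se:criterion}
\begin{subsection}{Stable pairs of points}
Fix an invariant domain $(U,G)$. Let $\Mob$ be the group of M\"obius and anti-M\"obius transformations of $\cbar$. A family in $\Mob$ is called \emph{bounded} if it is relatively compact. For $z\in U$ put
\[ A_z(\zeta)=A_z^U(\zeta)=z+\delta_U(z)\zeta . \]

\begin{lemma}\label{le:koebe}
The maps $(A^{g(U)}_{g(z)})^{-1}\circ g\circ A^U_z$, where $z\in U$, $g\in\Mob$ and $g(U)\subset\C$, lie in a compact subset of $\Mob$ which does not depend on $U$.
\end{lemma}
\begin{proof}
Each of them fixes $0$ and has no pole in $\disk$. Its derivative at $0$ has modulus between $1/4$ and $4$, by the Koebe one-quarter theorem applied to $g$ and $g^{-1}$.
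\end{proof}

Let $M_\psi(z)$ be the M\"obius transformation which agrees with $u_\psi$ to second order at $z$. Then
\begin{equation}\label{eq:equivariance}
 M_\psi(gz)\,g=\rho_\psi(g)\,M_\psi(z),\qquad g\in G.
\end{equation}
The transformation
\[ E_\psi(z,z')=A_z^{-1}\,M_\psi(z)^{-1}M_\psi(z')\,A_z \]
does not depend on the choice of $u_\psi$, and it is the identity when $\psi=0$.

\begin{definition}
A set of pairs $(z,z')\in U\times U$ is \emph{bounded} if the maps $A_z^{-1}A_{z'}$ form a bounded family. Equivalently, there is a constant $C$ such that all the pairs satisfy
\begin{equation}\label{eq:close}
 |z-z'|\le C\min(\delta(z),\delta(z')).
\end{equation}
The set is \emph{stable} if it is bounded and $E_\psi(z,z')$ tends to the identity, uniformly over the set, as $\|\psi\|\to0$ in $B(U,G)$.
\end{definition}

\begin{lemma}\label{le:stable}
Stable sets have the following properties.
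\begin{enumerate}
\item Finite unions of stable sets are stable. If $\mathcal P$ is stable, then so are the set of reversed pairs and the set of $(z,z'')$ such that $(z,z'),(z',z'')\in\mathcal P$ for some $z'$.
\item For each $C$, the set of pairs with $d_U(z,z')\le C$ is stable.
\item Let $\widehat G\subset\Mob$ be a group which preserves $U$ and normalizes $G$. If $\mathcal P$ is stable, then so is $\{(gz,gz'):g\in\widehat G,\ (z,z')\in\mathcal P\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $L=A_z^{-1}A_{z'}$ we have
\[ E_\psi(z,z'')=E_\psi(z,z')\,L\,E_\psi(z',z'')\,L^{-1}. \]
Since $L$ is bounded, this identity and its special case $z''=z$ prove (1).

For (2), consider $A_z^{-1}M_\psi(z)^{-1}u_\psi A_z$. This function on $\disk$ has the form $\zeta+O(\zeta^3)$, and its Schwarzian has norm at most $\|\psi\|$. By continuous dependence for the Schwarzian differential equation, it tends to the identity on compact subsets of $\disk$ as $\|\psi\|\to0$, uniformly in $z$. Its osculating M\"obius transformation at $A_z^{-1}(z')$ is $E_\psi(z,z')$. Hence the pairs with $|z-z'|\le\delta(z)/2$ form a stable set. Two points with $d_U(z,z')\le C$ are joined by a bounded number of such steps, so (2) follows from (1).

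For (3), let $g\in\widehat G$. The meromorphic function $g^{-1}u_\psi g$ has a Schwarzian $\psi^g\in B(U,G)$ with $\|\psi^g\|=\|\psi\|$. Its osculating transformation at $z$ is $g^{-1}M_\psi(gz)g$. Therefore
\[ E_\psi(gz,gz')=L_g\,E_{\psi^g}(z,z')\,L_g^{-1},\qquad L_g=A_{gz}^{-1}\,g\,A_z . \]
Lemma \ref{le:koebe} now gives both boundedness and uniform convergence.
\end{proof}
\end{subsection}

\begin{subsection}{From stable pairs to univalence}
The following is the usual notion of plumpness \cite{Vaisala}, for unbounded domains.

\begin{definition}
The domain $U$ is \emph{plump} if there is a $c\in(0,1/2]$ such that for all $z\in U$ and $r>0$ there is a $w\in U$ with $|w-z|\le r$ and $\delta(w)\ge cr$.
\end{definition}

\begin{theorem}\label{th:criterion}
Let $(U,G)$ be an invariant domain. Suppose that $U$ is plump and that every bounded set of pairs is stable. Then $u_\psi$ is injective for all $\psi\in B(U,G)$ of sufficiently small norm.
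\end{theorem}
\begin{proof}
Take $\|\psi\|\le2$ so small that
\begin{equation}\label{eq:small}
 |E_\psi(w,w')(\zeta)-\zeta|\le 1/12\qquad\text{for }|\zeta|\le3/c,
\end{equation}
whenever $(w,w')$ satisfies (\ref{eq:close}) with $C=3/c$. Write $M=M_\psi$. Let $z\ne z'$ be points of $U$ and put $r=|z-z'|$. If $r<\max(\delta(z),\delta(z'))$, then both points lie in a round disk contained in $U$, and $u_\psi(z)\neq u_\psi(z')$ by Nehari's theorem.

Otherwise put $r_j=2^{-j}r$, and let $m\geq 0$ be the largest integer with $r_m\ge\delta(z)$. Choose $w_0,\dots,w_m\in U$ with $w_m=z$ and
\[ |w_j-z|\le r_j,\qquad cr_j\le\delta(w_j)\le2r_j . \]
For $j<m$ plumpness provides such points, the upper bound holding because $\delta(w_j)\le\delta(z)+r_j$. Let $B_j$ be the closed disk of radius $r_j/3$ about $z$. The pair $(w_j,w_{j+1})$ satisfies (\ref{eq:close}) with $C=3/c$. By (\ref{eq:small}), the map $M(w_j)^{-1}M(w_{j+1})$ moves each point within $3r_j$ of $w_j$ by at most $r_j/6$. So it maps $B_{j+1}$ into $B_j$, and
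\[ u_\psi(z)=M(w_m)(z)\in M(w_m)(B_m)\subset\dots\subset M(w_0)(B_0). \]
The same construction at $z'$ gives a point $w_0'$ with $u_\psi(z')\in M(w_0')(B_0')$, where $B_0'$ is the closed disk of radius $r/3$ about $z'$.

The pair $(w_0,w_0')$ also satisfies (\ref{eq:close}) with $C=3/c$, and $B_0'$ lies within $3r$ of $w_0$. Hence $M(w_0)^{-1}M(w_0')$ maps $B_0'$ into the closed disk of radius $r/2$ about $z'$, which misses $B_0$. It follows that $u_\psi(z)\ne u_\psi(z')$.
\end{proof}

\begin{remark}
In a quasidisk every bounded set of pairs is stable, by (\ref{eq:GO}) and Lemma \ref{le:stable}(2), and the group plays no role. In our examples there are bounded sets of pairs on which $d_U$ is unbounded. Their stability will be forced by the group.
\end{remark}
\end{subsection}
\end{section}

\begin{section}{A group of the second kind}\label{se:second}
\begin{subsection}{A Schottky group and an attracting fixed point}
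Put $k=100$, $\lambda=k^2$, and
\[ \kappa(z)=\frac{1+z}{1-z},\qquad \alpha(z)=\lambda\,\kappa(z),\qquad\beta(z)=\lambda^{-1}\kappa(z). \]
The four open disks
\[ \Delta_0=\{|z|<1/k\},\quad\Delta_\infty=\{|z|>k\},\quad\Delta_{-1}=\{|\kappa|<1/k\},\quad\Delta_1=\{|\kappa|>k\} \]
in $\cbar$ have disjoint closures. The map $\alpha$ takes the exterior of $\Delta_{-1}$ onto $\Delta_\infty$, and $\beta$ takes the exterior of $\Delta_1$ onto $\Delta_0$. So $\alpha$ and $\beta$ freely generate a Schottky group $H$.

Let $F$ be the complement of the four disks. The ordinary set $\Omega$ of $H$ is the union of the \emph{tiles} $hF$, $h\in H$. Two distinct tiles meet exactly when the corresponding elements are adjacent in the Cayley tree of $H$ for the generators $\alpha,\beta$. The \emph{word distance} between tiles is the distance in this tree. Define
\[ a=\alpha\beta^{-1},\qquad b=\beta a\beta^{-1},\qquad a_n=\alpha^na\alpha^{-n},\qquad b_n=\alpha^nb\alpha^{-n}. \]
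Then $a(z)=\lambda^2z$. In particular $0$ and $\infty$ are limit points of $H$, so $\Omega\subset\C\setminus\{0\}$. Since $\beta=a^{-1}\alpha$, we have
\begin{equation}\label{eq:relation}
 a_{n+1}=a_nb_na_n^{-1}.
\end{equation}
Let $G_0$ be the group generated by the $a_n$ with $n\ge0$.

\begin{lemma}\label{le:basis}
The elements $a_0,b_0,b_1,b_2,\dots$ form a free basis of $G_0$. No $a_n$ with $n\geq0$ lies in the subgroup generated by $b_0,b_1,\dots$.
\end{lemma}
\begin{proof}
The group $H$ is free on $a$ and $\alpha$, so $G_0$ is free on the $a_n$. By (\ref{eq:relation}) and induction, $a_0,b_0,\dots,b_{n-1}$ is a free basis of $\langle a_0,\dots,a_n\rangle$ for each $n$. This proves the first claim. If the reduced word for $a_n$ in the new basis involves $a_0$, then so does the reduced word for $a_nb_na_n^{-1}$. The second claim follows by induction.
\end{proof}

The next computation is the reason for the choice of $\alpha$ and $\beta$.

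\begin{lemma}\label{le:attracting}
For every neighbourhood $\mathcal N$ of $a$ in $\mathrm{PSL}_2(\C)$ there are neighbourhoods $\mathcal N_a$, $\mathcal N_\alpha$, $\mathcal N_b$ of $a$, $\alpha$, $b$ with the following property. If $x_0\in\mathcal N_a$, and $p_n\in\mathcal N_\alpha$, $q_n\in\mathcal N_b$ for all $n\ge0$, then the sequence defined by
\begin{equation}\label{eq:recursion}
 x_{n+1}=p_n^{-1}x_nq_nx_n^{-1}p_n
\end{equation}
stays in $\mathcal N$.
\end{lemma}
\begin{proof}
Let $\Phi(x)=\alpha^{-1}xbx^{-1}\alpha$. Since $aba^{-1}=\alpha a\alpha^{-1}$, for $\xi\in\mathfrak{sl}_2(\C)$ we have
\[ \Phi(e^{\xi}a)=e^{\xi'}a\,e^{-\xi'},\qquad\xi'=\Ad(\alpha^{-1})\xi . \]
Thus $\Phi(a)=a$, and in the chart $\xi\mapsto e^\xi a$ the derivative of $\Phi$ at $a$ is
\[ L=(1-\Ad a)\Ad(\alpha^{-1}). \]
We use the matrices
\[ e_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \alpha=\frac1{\sqrt2}\begin{pmatrix}k&k\\-1/k&1/k\end{pmatrix}. \]
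Then $\Ad(a)e_0=e_0$, $\Ad(a)e_\pm=\lambda^{\pm2}e_\pm$, and
\[ \Ad(\alpha^{-1})e_+=\frac{-e_0+e_+-e_-}{2\lambda},\qquad \Ad(\alpha^{-1})e_-=\frac{\lambda(-e_0-e_++e_-)}{2}. \]
The image of $L$ lies in the span of $e_+$ and $e_-$. With $\eta=(1-\lambda^2)e_+-(1-\lambda^{-2})e_-$ we find
\[ Le_+=\frac{\eta}{2\lambda},\qquad Le_-=-\frac{\lambda\eta}{2},\qquad L\eta=\left(\frac{1-\lambda^2}{2\lambda}+\frac{\lambda(1-\lambda^{-2})}{2}\right)\eta=0 . \]
Hence $L^3=0$, and there is a norm on $\mathfrak{sl}_2(\C)$ in which $\|L\|\le1/4$.

For all small $r>0$, the map $\Phi$ takes the closed ball of radius $r$ in the chart into the ball of radius $r/2$. Fix such an $r$ for which the ball of radius $r$ lies in $\mathcal N$. If $(p,q)$ is close enough to $(\alpha,b)$, then $x\mapsto p^{-1}xqx^{-1}p$ maps that ball into itself.
\end{proof}
\end{subsection}

\begin{subsection}{Sewing the surface}
Let $\nu:H\to\mathbb Z$ be the homomorphism with $\nu(\alpha)=\nu(\beta)=1$. It vanishes on $G_0$. We call $\nu(h)$ the \emph{level} of the tile $hF$. We will use the tiles indexed by
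\[ \tiles=\{g\alpha^n:g\in G_0,\ n\ge0\}. \]
The identities $\alpha^n\beta=a_n^{-1}\alpha^{n+1}$ and $\alpha^{n+1}\beta^{-1}=a_n\alpha^n$ show that if $h\in\tiles$, then $\tiles$ contains every neighbour of $h$ of non-negative level. They also show that $\tiles$ spans a subtree of the Cayley tree.

Let $F_n$ be the image of $\alpha^nF$ in $\Omega/G_0$. The surfaces $F_0,F_1,\dots$ form a chain of four-holed spheres. Each is sewn to the next along two circles, one by $\alpha$ and one by $\beta$.

We now draw some trees in $F$. Let $I$ be the segment from $i/k$ to $ik$, and let
\[ J=\left\{\exp\left(t+\frac{\pi i}{4}-\frac{3\pi i\,|t|}{4\log k}\right):|t|\le\log k\right\}. \]
The arc $J$ runs from $-i/k$ to $-ik$ through the right half-plane. It avoids $\overline{\Delta_1}$ and meets the unit circle only at $e^{\pi i/4}$. Write $\gamma(s,t)=F\cap\{e^{i\theta}:s\le\theta\le t\}$, and put
\begin{align*}
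 P&=I\cup\gamma(\pi/2,\pi), & Q&=J\cup\gamma(0,\pi/4),\\
 V&=\gamma(\pi,2\pi), & O&=I\cup J\cup\gamma(\pi/4,\pi/2).
\end{align*}
The tripods $P$, $Q$ and the arc $V$ are pairwise disjoint, and $O$ is a tree with four ends. All the ends lie on $\partial F$.

Since $\kappa(e^{i\theta})=i\cot(\theta/2)$, the map $\alpha$ takes the ends of $P$ and $V$ on $\partial\Delta_{-1}$ to $ik$ and $-ik$ respectively. Similarly $\beta$ takes the ends of $Q$ and $V$ on $\partial\Delta_1$ to $i/k$ and $-i/k$. Thus
\begin{equation}\label{eq:matching}
 I\text{ is continued by }\alpha P\text{ and }\beta Q,\qquad J\text{ is continued by }\alpha V\text{ and }\beta V .
\end{equation}
Let $\Theta\subset\Omega$ be the $G_0$-invariant graph which consists, for each $h\in\tiles$, of $hO$ if $\nu(h)=0$ and of $h(P\cup Q\cup V)$ if $\nu(h)\ge1$.

Next we thicken $\Theta$. By (\ref{eq:matching}), the set $P\cup Q\cup V$ projects to an embedded graph in the closed surface $\Omega/H$. Take a thin open regular neighbourhood of this graph, with smooth boundary transverse to the image of $\partial F$, and let $N$ be its preimage in $F$. Thus $N$ has three contractible components, and it meets $\partial F$ in one short arc around each end of $P$, $Q$ and $V$. Let $N_0$ be a neighbourhood of $O$ in $F$ of the same kind, which agrees with $N$ near the four arcs in which it meets $\partial F$. Define
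\[ D_0=\bigcup_{h\in\tiles,\ \nu(h)=0}hN_0\ \cup\bigcup_{h\in\tiles,\ \nu(h)\ge1}hN . \]
This is a $G_0$-invariant open set. Its closure in $\Omega$ is a smooth bordered surface with interior $D_0$, and it deformation retracts onto $\Theta$ tile by tile. The cap mentioned in the introduction is $D_0/G_0$.

Let $D^+$ be constructed in the same way from slightly thicker neighbourhoods, which contain the closures of $N$ and $N_0$.

\begin{proposition}\label{pr:simply}
The graph $\Theta$ is a tree. Hence $D_0$ and $D^+$ are simply connected domains, and $(D_0,G_0)$ is an invariant domain.
\end{proposition}
\begin{proof}
The graph $\Theta/G_0$ consists of $O\subset F_0$ and of copies $P_n,Q_n,V_n\subset F_n$ for $n\ge1$. Regard these trees as vertices and the sewn ends as edges, and put $P_0=Q_0=O$. By (\ref{eq:matching}) the edges are
\[ P_n\xrightarrow{\ \alpha\ }P_{n+1},\qquad P_n\xrightarrow{\ \beta\ }Q_{n+1},\qquad Q_n\xrightarrow{\ \alpha\ }V_{n+1},\qquad Q_n\xrightarrow{\ \beta\ }V_{n+1} \]
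for $n\ge0$. The edges of the first three types form a maximal tree. So the fundamental group, based at the image of $i\in O$, is free with one generator for each edge of the fourth type.

The monodromy of the regular covering $\Theta\to\Theta/G_0$ is found by reading the labels along a loop. The generator passing through $V_1$ has monodromy $\alpha\beta^{-1}=a_0$. The generator passing through $V_{n+2}$ has monodromy $\alpha^n\beta(\alpha\beta^{-1})\beta^{-1}\alpha^{-n}=b_n$. By Lemma \ref{le:basis} the monodromy is an isomorphism onto $G_0$, so $\Theta$ is connected and simply connected.
\end{proof}

Two sources of uniformity will be used repeatedly. First, as $h$ ranges over $\tiles$, the set $h^{-1}D_0$ takes only finitely many forms on any given compact subset of $\Omega$. Second, the pole of any $h\in H$ lies in the limit set. So, with $d_h=\diam(hF)$, for each compact set $K\subset\Omega$ we have
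\begin{equation}\label{eq:distortion}
 |h(z)-h(w)|\asymp d_h\,|z-w|,\qquad z,w\in K,\quad h\in H .
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants, which in this case depend only on $K$. In particular, adjacent tiles have comparable diameters.
\end{subsection}

\begin{subsection}{Domains which follow the tree}
The arguments in this subsection serve for both examples.

\begin{definition}
An invariant domain $(U,G)$ is \emph{admissible} if $G\supset G_0$, $U\subset D^+$, and $U$ contains a neighbourhood of $\Theta$ of fixed positive width in the hyperbolic metric of $\Omega$.
\end{definition}

The pair $(D_0,G_0)$ is admissible. Let $(U,G)$ be any admissible pair. The hyperbolic metrics of $U$ and $\Omega$ are comparable along $\Theta$. Hence an arc of $\Theta$ which passes through a bounded number of tiles has bounded hyperbolic length in $U$. Note that $h(i)\in\Theta$ for all $h\in\tiles$. We write
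\[ z_n=\alpha^n(i),\qquad n\ge0 . \]

\begin{lemma}\label{le:scales}
Let $(U,G)$ be admissible.
\begin{enumerate}
\item The maps $A_{h(i)}^{-1}h$, $h\in\tiles$, form a bounded family, and $\delta_U(h(i))\asymp d_h$.
\item There is a $c>0$ such that for all $h\in\tiles$, $z\in hF$ and $r\ge d_h$, there is a $w\in U$ with $|w-z|\le r$ and $\delta_U(w)\ge cr$.
\end{enumerate}
\end{lemma}
\begin{proof}
The domain $h^{-1}U\subset\Omega$ contains a fixed disk about $i$ and omits $0$. So (1) follows from Lemma \ref{le:koebe} and (\ref{eq:distortion}).

For (2), let $h=h_0,h_1,\dots$ be the ray in the Cayley tree which eventually runs through the elements $a^m$, $m\to+\infty$. It lies in $\tiles$. The tiles $h_jF$ tend to $\infty$, and $d_{h_j}\to\infty$. For $j\ge1$ the tile $h_jF$ separates the interior of $hF$ from $\infty$. Thus $z$ lies in the convex hull of $h_jF$, and $|h_j(i)-z|\le d_{h_j}$ for all $j\geq0$. Take the last $j$ with $d_{h_j}\le r$. Then $d_{h_j}\asymp r$, since adjacent tiles have comparable diameters, and we can take $w=h_j(i)$.
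\end{proof}

\begin{proposition}\label{pr:notquasi}
If $(U,G)$ is admissible, then $U$ is not a quasidisk.
\end{proposition}
\begin{proof}
We have $a_nz_n=\alpha^na(i)$ and $\alpha^na\in\tiles$. By Lemma \ref{le:scales}(1), the pairs $(z_n,a_nz_n)$ form a bounded set. By (\ref{eq:GO}) it is enough to show that $d_U(z_n,a_nz_n)\to\infty$.

Every path in $D^+$ from $z_n$ to $a_nz_n$ meets a tile of level zero. Otherwise we could retract it to $\Theta$ and project it to a loop in $\Theta/G_0$ which does not use the edges between $O$ and $V_1$. The points $z_n$ lie on the lift through $i$ of the maximal tree in the proof of Proposition \ref{pr:simply}. So $a_n$ would be a word in the $b_j$, contrary to Lemma \ref{le:basis}.

Such a path therefore crosses tiles of each of the levels $1,\dots,n-1$, from one boundary circle to another. Each crossing has hyperbolic length in $\Omega$ bounded below by a positive constant. Since $U\subset D^+$ and $\varrho_U\ge\varrho_\Omega$, the claim follows.
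\end{proof}

The pairs $(z_n,a_nz_n)$ nevertheless form a stable set. This is the main step of the proof.

\begin{proposition}\label{pr:key}
Let $(U,G)$ be admissible and let $C>0$. Consider the pairs $(z,z')$ for which there are points $w,w'\in\Theta$, lying in tiles at word distance at most $C$, with $d_U(z,w)\le C$ and $d_U(z',w')\le C$. These pairs form a stable set.
\end{proposition}
\begin{proof}
The points $z_n$ and $z_{n+1}$ are joined by an arc of $\Theta$ through two tiles. The points $z_n$ and $b_nz_n$ are joined by an arc through the five tiles indexed by
\[ \alpha^n,\quad\alpha^n\beta,\quad\alpha^n\beta\alpha,\quad\alpha^n\beta\alpha\beta^{-1},\quad\alpha^n\beta\alpha\beta^{-2}=b_n\alpha^n . \]
By Lemma \ref{le:stable}(2), the set consisting of the pairs
\begin{equation}\label{eq:easy_pairs}
 (z_0,a_0z_0),\qquad(z_n,z_{n+1}),\qquad(z_n,b_nz_n),\qquad n\ge0,
\end{equation}
is stable.

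Given $\psi\in B(U,G)$, put $m_n=M_\psi(z_n)\alpha^n$ and
\[ p_n=m_n^{-1}m_{n+1},\qquad q_n=m_n^{-1}\rho_\psi(b_n)m_n,\qquad x_n=m_n^{-1}\rho_\psi(a_n)m_n . \]
Applying $\rho_\psi$ to (\ref{eq:relation}) shows that these elements satisfy the recursion (\ref{eq:recursion}). Let $L_n=\alpha^{-n}A_{z_n}$, which is a bounded family by Lemma \ref{le:scales}(1). By (\ref{eq:equivariance}),
\begin{align*}
 p_n&=L_n\,E_\psi(z_n,z_{n+1})\,L_n^{-1}\,\alpha,\\
 q_n&=L_n\,E_\psi(z_n,b_nz_n)\,L_n^{-1}\,b,\\
 x_n&=L_n\,E_\psi(z_n,a_nz_n)\,L_n^{-1}\,a .
\end{align*}
Let $\|\psi\|\to0$. The stability of (\ref{eq:easy_pairs}) gives $x_0\to a$, and $p_n\to\alpha$, $q_n\to b$ uniformly in $n$. By Lemma \ref{le:attracting}, $x_n\to a$ uniformly in $n$. The third formula then shows that the pairs $(z_n,a_nz_n)$ form a stable set.

By Lemma \ref{le:stable}(1), so do the pairs $(a_nz_n,z_{n+1})$. For $h\in\tiles$ of level $n$, the pairs $(h(i),h\alpha(i))$ and $(h(i),h\beta(i))$ are images under $G_0$ of $(z_n,z_{n+1})$ and $(a_nz_n,z_{n+1})$ respectively. Since $\tiles$ spans a subtree, parts (1) and (3) of Lemma \ref{le:stable} show that the pairs $(h(i),h'(i))$, with $h,h'\in\tiles$ at bounded word distance, form a stable set.

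Finally, each point of $\Theta$ is joined to some $h(i)$, $h\in\tiles$, by an arc of $\Theta$ through at most three tiles. The proposition follows from parts (1) and (2) of Lemma \ref{le:stable}.
\end{proof}
\end{subsection}

\begin{subsection}{The first counterexample}
\begin{theorem}\label{th:second}
Let $f_0:\disk\to D_0$ be a Riemann map and let $\Gamma_0=f_0^{-1}G_0f_0$. Then $\Gamma_0$ is a torsion-free Fuchsian group of the second kind, and $\Sch(f_0)\in\Int S(\Gamma_0)\setminus T(\Gamma_0)$.
\end{theorem}
\begin{proof}
A small one-sided neighbourhood of a smooth boundary point of $D_0$ is disjoint from its translates under the non-trivial elements of $G_0$. Its preimage under $f_0$ is a one-sided neighbourhood of an arc of $\partial\disk$. So $\Gamma_0$ is of the second kind. By Propositions \ref{pr:reduction} and \ref{pr:notquasi}, it remains to check the two hypotheses of Theorem \ref{th:criterion}.

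We first check plumpness. Let $z\in D_0\cap hF$ with $h\in\tiles$. For $r\ge d_h$ we use Lemma \ref{le:scales}(2). Near $F$, the domain $h^{-1}D_0$ has one of finitely many smoothly bounded forms, so it satisfies a uniform interior cone condition there. By (\ref{eq:distortion}) this deals with $r<d_h$.

Now let $(z,z')$ range over a bounded set of pairs, and let $z\in hF$ with $h\in\tiles$. Put $\zeta=h^{-1}z$ and $\zeta'=h^{-1}z'$, and let $\delta$ refer to the domain $h^{-1}D_0$. By Lemma \ref{le:koebe}, the pair $(\zeta,\zeta')$ satisfies (\ref{eq:close}) with a uniform constant $C$. In particular $\delta(\zeta')\ge\delta(\zeta)/(1+C)$.

At small scales near a boundary point close to $F$, the domain $h^{-1}D_0$ is uniformly close to a half-plane. So there is an $r_0>0$, depending only on $C$, such that the pairs with $\delta(\zeta)\le r_0$ are at bounded hyperbolic distance. They form a stable set by Lemma \ref{le:stable}(2).

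Suppose that $\delta(\zeta)>r_0$. We also have $\delta(\zeta)\le|\zeta|\le k$. So $\zeta'$ is bounded and has distance at least $r_0/(1+C)$ from the limit set of $H$; that is, it lies in a fixed compact subset of $\Omega$. Thus $z$ and $z'$ lie in tiles at bounded word distance. The points $\zeta$ and $\zeta'$ stay a definite distance from the boundary of $h^{-1}D_0$, which has only finitely many forms on the tiles concerned. Hence each of $z$ and $z'$ is at bounded hyperbolic distance in $D_0$ from a point of $\Theta$ in its own tile. These pairs form a stable set by Proposition \ref{pr:key}.
\end{proof}
\end{subsection}
\end{section}

\begin{section}{A group of the first kind}\label{se:first}
\begin{subsection}{Reflection in the border}
We remove the border of $D_0/G_0$ by sewing on reflected copies of the surface. To do this we first replace the border by a right-angled circular polygon. Let $\hyp=\C\times(0,\infty)$ be hyperbolic space, on which $\Mob$ acts by isometries, and let $o=(0,1)$.

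\begin{lemma}\label{le:chains}
There is a $G_0$-invariant family $\mathcal B$ of closed round disks in $D^+$ with the following properties.
\begin{enumerate}
\item The disks are images under $H$ of finitely many disks. No disk meets its image under a non-trivial element of $H$, and the closed half-balls over the disks miss the orbit $H(o)$.
\item Along each component of $\partial D_0\cap\Omega$ the disks form a chain whose interiors cover that component. Consecutive circles in a chain are orthogonal, and all other pairs of disks in $\mathcal B$ are disjoint.
\item The set $Z=D_0\setminus\bigcup_{B\in\mathcal B}\Int B$ is a simply connected surface with corners. It has one side on each circle and one corner for each pair of consecutive circles. It contains a neighbourhood of $\Theta$ of fixed width in the hyperbolic metric of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $\partial D_0\cap\Omega$ at the points where it passes from one tile to another. The resulting arcs are images of finitely many smooth model arcs in $F$, and the cut points lie in finitely many $H$-orbits. Place a disk of small radius $\epsilon$ about one point of each orbit, and transport it by $H$. Each end of a model arc now carries a disk of radius comparable to $\epsilon$, whose centre is within $O(\epsilon^2)$ of that end.

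Starting from the disk at one end, place disks of a common radius $r\in[\epsilon,2\epsilon]$ with centres on the arc, each orthogonal to its predecessor. Fix their number so that the chain stops well short of the other end for $r=\epsilon$ and would overshoot it for $r=2\epsilon$. Increase $r$ from $\epsilon$ until the last circle first becomes orthogonal to the circle at the other end. Transport these finitely many chains by the elements of $\tiles$. The resulting family is $G_0$-invariant.

As $\epsilon\to0$, the curves become straight at scale $\epsilon$, and neighbouring radii stay comparable. For three consecutive orthogonal circles with collinear centres, the outer two centres are at distance
\[ \sqrt{r_1^2+r_2^2}+\sqrt{r_2^2+r_3^2}>r_1+r_3 . \]
So for small $\epsilon$ non-consecutive disks are disjoint. Consecutive circles cross once on each side of the curve, and each chain cuts a thin collar off $D_0$. All the stated properties therefore hold when $\epsilon$ is small.
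\end{proof}

By (1), the families $h^{-1}\mathcal B$, $h\in\tiles$, take only finitely many forms on any compact subset of $\Omega$. The same holds for the corresponding half-balls on any compact subset of $\hyp$, because $H$ acts properly discontinuously on $\hyp\cup\Omega$.

Let $\sigma_B$ be the reflection in $\partial B$, and let $W$ be the group generated by all the $\sigma_B$. Let $\Pi\subset\hyp$ be the complement of the open half-balls over the disks. It is a locally finite convex polyhedron whose dihedral angles are right angles. We use Poincar\'e's theorem for reflection groups \cite[Chapter 6]{Davis}, \cite[IV.H]{Maskit} in the following form. The group $W$ is discrete, and each orbit in $\hyp$ meets $\Pi$ exactly once. The defining relations are $\sigma_B^2=1$ and the commutation of consecutive reflections. If a shortest word for $w\in W$ begins with $\sigma_B$, then $w\Pi$ lies in the closed half-ball over $B$.

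Put $\Omega'=\Omega\setminus\bigcup_{B\in\mathcal B}\Int B$. This set lies in the closure of $\Pi$, so for $w$ and $B$ as in the last sentence we have $w\Omega'\subset B$. If $x$ and $wx$ both lie in $\Omega'$, it follows that $wx\in\partial B$, and so $wx=\sigma_Bwx$. Induction on word length shows that $wx=x$, and that $w$ is a product of reflections in the circles through $x$. There are at most two such circles.

Define
\[ D_1=\bigcup_{w\in W}wZ . \]
The group $G_0$ normalizes $W$ and acts freely and properly discontinuously on $Z$. Let $\widehat G=W\rtimes G_0\subset\Mob$ be the group they generate. Modulo $G_0$ the chains are cycles or lines. So we can colour the disks with three colours, invariantly under $G_0$, in such a way that consecutive disks have different colours. Define a homomorphism $\widehat G\to(\mathbb Z/2)^3$ by sending $G_0$ to zero and $\sigma_B$ to the basis vector given by the colour of $B$. Let $G_1$ be its kernel.

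\begin{proposition}\label{pr:D1}
The pair $(D_1,G_1)$ is an admissible invariant domain. Furthermore, $D_1$ is a connected component of the open set $W\Omega'$, and it contains a neighbourhood of $Z$ of fixed width in the hyperbolic metric of $\Omega$.
\end{proposition}
\begin{proof}
Two reflected copies of $\Omega'$ fill a neighbourhood of any point on a side, and four fill a neighbourhood of a corner. The set $Z$ is open and closed in $\Omega'$. Hence $D_1$ and $W(\Omega'\setminus Z)$ are both open. They are disjoint, because distinct points of $\Omega'$ are not equivalent under $W$. Since $Z$ is connected and meets each $\sigma_BZ$, the set $D_1$ is connected. The neighbourhood of $Z$ has fixed width because there are only finitely many local forms. For $w\ne1$ the set $wZ$ lies in one of the disks, so $D_1\subset D^+$.

Regard $Z$ as an orbifold with mirrors along its sides. By Lemma \ref{le:chains}(3), its orbifold fundamental group has one involutive generator for each side and one commutation relation for each corner. This is the presentation of $W$. So the covering $D_1\to D_1/W=Z$ is the universal one, and $D_1$ is simply connected (see also \cite[Section 9.1]{Davis}).

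The group $\widehat G$ acts properly discontinuously on $D_1$. The stabilizer of a point of $Z$ is generated by at most two reflections, of different colours, so it meets $G_1$ trivially. Thus the normal subgroup $G_1$ acts freely. Each of its elements involves an even number of reflections, and so is a M\"obius transformation. By definition $G_0\subset G_1$.
\end{proof}
\end{subsection}

\begin{subsection}{The second counterexample}
We now check the hypotheses of Theorem \ref{th:criterion} for $(D_1,G_1)$.

\begin{lemma}\label{le:plump1}
The domain $D_1$ is plump.
\end{lemma}
\begin{proof}
Consider the points $y\in\hyp$ which lie on a geodesic with both ends in the spherical closure of $D_1$. We claim that $D_1$ contains a round disk whose visual radius from $y$ is at least a fixed positive constant. Since $D_1$ is unbounded, the claim applies to $y=(z,r)$ for all $z\in D_1$ and $r>0$. It then provides a disk in $D_1$ of radius at least $cr$ within distance $Cr$ of $z$, for fixed $c$ and $C$. Replacing $r$ by $r/C$ gives plumpness.

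Suppose that the claim fails along a sequence of points $y=(x,r)$; we suppress the index. The claim is invariant under $W$, so we may assume that $y\in\Pi$. Any geodesic through $(x,r)$ has an end within Euclidean distance $r$ of $x$. So there is a $z\in D_1$ with $|z-x|\le2r$. Since $D_1\subset D^+$, we have $z\in hF$ for some $h\in\tiles$. If $r/d_h$ were bounded below along a subsequence, then Lemma \ref{le:scales}(2), with radius $\max(r,d_h)$, would give disks of definite visual radius. Hence $r/d_h\to0$.

Pass to a subsequence along which $h^{-1}z$ converges to a point $e\in F$ and the form of $h^{-1}\mathcal B$ near $F$ is constant. By Lemma \ref{le:scales}(1), the maps $\zeta\mapsto h^{-1}(z+d_h\zeta)$ form a bounded family. Since $r/d_h\to0$, it follows that $h^{-1}y\to e$ in $\hyp\cup\cbar$. As $y\in\Pi$, the point $e$ is not interior to any disk of $h^{-1}\mathcal B$. Therefore a fixed open disk about $e$ is contained in $h^{-1}(W\Omega')$. This disk eventually contains the point $h^{-1}z$ of $h^{-1}D_1$, so by Proposition \ref{pr:D1} it is contained in $h^{-1}D_1$. Seen from $h^{-1}y$, it fills almost the whole sphere. This is a contradiction.
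\end{proof}

By Proposition \ref{pr:D1} and the finiteness of the local forms, each point of $Z$ is at bounded hyperbolic distance in $D_1$ from a point of $\Theta$ in a nearby tile. So Proposition \ref{pr:key} has the following consequence.
\begin{equation}\label{eq:Zpairs}
 \text{Pairs of points of $Z$ in tiles at bounded word distance form a stable set.}
\end{equation}

\begin{lemma}\label{le:stable1}
Every bounded set of pairs in $D_1$ is stable for $(D_1,G_1)$.
\end{lemma}
\begin{proof}
Let $(z,z')$ range over a bounded set. The group $W$ preserves $D_1$ and normalizes $G_1$. By Lemmas \ref{le:koebe} and \ref{le:stable}(3), we may therefore assume that $z\in Z$. Write $z'=wz''$ with $w\in W$ and $z''\in Z$. Let $z\in hF$ and $z''\in h'F$, where $h,h'\in\tiles$.

Since $D_1$ contains a neighbourhood of $Z$ of fixed width, the maps $h^{-1}A_z$ and $(h')^{-1}A_{z''}$ are bounded, as in Lemma \ref{le:scales}(1). The maps $A_z^{-1}A_{z'}$ are bounded by hypothesis, and the maps $A_{z'}^{-1}wA_{z''}$ are bounded by Lemma \ref{le:koebe}. Hence $h^{-1}wh'$ is bounded. In other words, the distance in $\hyp$ from $h(o)$ to $wh'(o)$ is at most a constant $C$.

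Both $h(o)$ and $h'(o)$ are interior points of $\Pi$. Fold the geodesic segment from $h(o)$ to $wh'(o)$ into $\Pi$ using $W$. We obtain a path of length at most $C$ from $h(o)$ to $h'(o)$, and $w$ lies in the group generated by the reflections in the faces which this path meets. In particular $h^{-1}h'$ lies in a fixed finite subset of $H$, and $h^{-1}wh$ moves $o$ by at most $2C$.

The faces of $h^{-1}\Pi$ within distance $C$ of $o$ lie over circles from a finite set which does not depend on $h$. Thus $h^{-1}wh$ belongs to one of finitely many groups, each generated by reflections in some of these circles. These groups are discrete, being conjugate to subgroups of $W$. So each has only finitely many elements which move $o$ by at most $2C$. It follows that
\[ w=\sigma_{B_1}\cdots\sigma_{B_m}, \]
where $m$ is bounded and the disks $h^{-1}B_j$ belong to a fixed finite set.

Choose $\zeta_j\in Z\cap\partial B_j$ for $1\le j\le m$, and put $\zeta_0=z$ and $\zeta_{m+1}=z''$. All these points lie in tiles at bounded word distance from $hF$. By (\ref{eq:Zpairs}), the pairs $(\zeta_j,\zeta_{j+1})$ belong to a fixed stable set. Let $w_0=1$ and $w_j=\sigma_{B_1}\cdots\sigma_{B_j}$. Then $w_j\zeta_j=w_{j-1}\zeta_j$ for $1\le j\le m$. So the pairs $(w_j\zeta_j,w_j\zeta_{j+1})$, $0\le j\le m$, form a chain of bounded length from $z$ to $z'$. Parts (1) and (3) of Lemma \ref{le:stable} complete the proof.
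\end{proof}

\begin{theorem}\label{th:first}
Let $f_1:\disk\to D_1$ be a Riemann map and let $\Gamma_1=f_1^{-1}G_1f_1$. Then $\Gamma_1$ is a torsion-free Fuchsian group of the first kind, and $\Sch(f_1)\in\Int S(\Gamma_1)\setminus T(\Gamma_1)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{le:plump1} and \ref{le:stable1}, Theorem \ref{th:criterion} applies to $(D_1,G_1)$. By Propositions \ref{pr:D1} and \ref{pr:notquasi}, $D_1$ is not a quasidisk. So Proposition \ref{pr:reduction} gives $\Sch(f_1)\in\Int S(\Gamma_1)\setminus T(\Gamma_1)$.

Every point of $D_1$ is at bounded hyperbolic distance from a point $gz_n$ with $g\in\widehat G$ and $n\ge0$. The non-trivial element $gb_ng^{-1}$ of $G_1$ moves $gz_n$ a bounded distance. So the injectivity radius of $\disk/\Gamma_1$ is bounded above. The quotient by a torsion-free group of the second kind contains an embedded hyperbolic half-plane, so $\Gamma_1$ is of the first kind.
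\end{proof}
\end{subsection}
\end{section}

\begin{section}{The new component and the complementary surface}\label{se:component}
\begin{subsection}{The sewing map}
Let $(U,G)$ be either $(D_0,G_0)$ or $(D_1,G_1)$, with Riemann map $f$ and Fuchsian model $\Gamma$. Let $\mathcal W$ be the component of $\Int S(\Gamma)$ containing $\Sch(f)$. The \emph{complementary surface} is
\[ Y=(\cbar\setminus\overline U)/G, \]
where the closure is taken in $\cbar$; we do not need to know whether $Y$ is connected.

Given a Beltrami differential $\mu$ on $Y$ with $\|\mu\|_\infty<1$, lift it to $\cbar\setminus\overline U$ and extend it by zero. Let $w^\mu$ be a quasiconformal map of $\cbar$ with this dilatation. It is conformal on $U$ and conjugates $G$ to a group of M\"obius transformations. Thus
\[ K(\mu)=\Sch(w^\mu\circ f) \]
belongs to $S(\Gamma)$. In geometric terms, we deform $Y$, sew the cap $U/G$ back on, and record the resulting projective structure on the cap. This is the analogue of the map from the Teichm\"uller space of the annulus to non-overlapping maps in \cite{RS}.

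We use the equivariant form of S\l odkowski's theorem \cite{Slodkowski}, due to Earle, Kra and Krushkal \cite[Theorem 1]{EKK}. Suppose that a subset of $\cbar$ with at least three points is invariant under a group of M\"obius transformations. Suppose that it moves holomorphically over a disk, and that each map of the motion conjugates the action of the group to an action by M\"obius transformations. Then the motion extends to a holomorphic motion of $\cbar$ with the same property. The maps of the extended motion are quasiconformal.

\begin{theorem}\label{th:component}
The component $\mathcal W$ is contained in the image of $K$. No point of $\mathcal W$ is the Schwarzian derivative of a conformal map onto a quasidisk.
\end{theorem}
\begin{proof}
Since $\mathcal W$ is open and connected, any $\varphi\in\mathcal W$ is the last term of a finite sequence $\varphi_0=\Sch(f),\varphi_1,\dots,\varphi_m$ such that
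\[ \varphi_j+t(\varphi_{j+1}-\varphi_j)\in\mathcal W\qquad\text{for }|t|<2,\quad 0\le j<m . \]
For fixed $j$, let $g_t$ be the univalent map with this Schwarzian which agrees with $f$ to second order at $0$. It depends holomorphically on $t$. So $g_t\circ g_0^{-1}$ is a holomorphic motion of $g_0(\disk)$, equivariant for the M\"obius group $g_0\Gamma g_0^{-1}$. Extend it equivariantly to $\cbar$, and take the map at $t=1$.

Composing these $m$ maps gives a quasiconformal map $w$ of $\cbar$ which is conformal on $U$, conjugates $G$ to a M\"obius group, and satisfies $\Sch(w\circ f)=\varphi$. Its dilatation is $G$-invariant and vanishes on $U$. Since $U$ is plump, $\partial U$ has no Lebesgue density points, and so has area zero. The dilatation therefore comes from a Beltrami differential $\mu$ on $Y$, and $\varphi=K(\mu)$. If $w(U)$ were a quasidisk, then so would be $U$, contrary to Proposition \ref{pr:notquasi}.
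\end{proof}
\end{subsection}

\begin{subsection}{The failure of density on an open set}
\begin{corollary}\label{co:density}
For $\Gamma=\Gamma_0$ and $\Gamma=\Gamma_1$, the set $\Int S(\Gamma)$ is disconnected, and $S(\Gamma)\setminus\overline{T(\Gamma)}$ contains an open ball of $B(\Gamma)$.
\end{corollary}
\begin{proof}
The component $\mathcal W$ is non-empty and open, and by Theorem \ref{th:component} it is disjoint from $T(\Gamma)$. So it is disjoint from $\overline{T(\Gamma)}$. It is not the only component, since $T(\Gamma)\subset\Int S(\Gamma)$.
\end{proof}

There is no conflict with Gehring's theorem \cite{Gehring77}. By that theorem, each of our maps can be made non-univalent by an arbitrarily small perturbation of its Schwarzian, but such a perturbation cannot be $\Gamma$-invariant. It would be interesting to know which infinitely generated groups do satisfy (\ref{eq:problem}), and how many components $\Int S(\Gamma)$ can have.
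\end{subsection}
\end{section}

\begin{thebibliography}{99}

\bibitem{Bers} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. (2) \textbf{91} (1970), 570--600.

\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{EKK} C. J. Earle, I. Kra and S. L. Krushkal, \emph{Holomorphic motions and Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{343} (1994), 927--948.

\bibitem{Gehring77} F. W. Gehring, \emph{Univalent functions and the Schwarzian derivative}, Comment. Math. Helv. \textbf{52} (1977), 561--572.

\bibitem{Gehring78} F. W. Gehring, \emph{Spirals and the universal Teichm\"uller space}, Acta Math. \textbf{141} (1978), 99--113.

\bibitem{GO} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

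\bibitem{Lehto} O. Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.

\bibitem{Maskit} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem{Matsuzaki} K. Matsuzaki, \emph{Simply connected invariant domains of Kleinian groups not in the closures of Teichm\"uller spaces}, Complex Variables Theory Appl. \textbf{22} (1993), 93--100.

\bibitem{RS} D. Radnell and E. Schippers, \emph{The semigroup of rigged annuli and the Teichm\"uller space of the annulus}, J. London Math. Soc. (2) \textbf{86} (2012), 321--342.

\bibitem{Shiga} H. Shiga, \emph{Characterization of quasi-disks and Teichm\"uller spaces}, T\^ohoku Math. J. (2) \textbf{37} (1985), 541--552.

\bibitem{Slodkowski} Z. S\l odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem{Sugawa92} T. Sugawa, \emph{On the Bers conjecture for Fuchsian groups of the second kind}, J. Math. Kyoto Univ. \textbf{32} (1992), 45--52.

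\bibitem{Sugawa95} T. Sugawa, \emph{On the space of schlicht projective structures on compact Riemann surfaces with boundary}, J. Math. Kyoto Univ. \textbf{35} (1995), 697--732.

\bibitem{SugawaSurvey} T. Sugawa, \emph{The universal Teichm\"uller space and related topics}, Proceedings of the International Workshop on Quasiconformal Mappings and their Applications (IWQCMA05), Narosa, 2007.

\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math. \textbf{155} (1985), 243--260.

\bibitem{Thurston} W. P. Thurston, \emph{Zippers and univalent functions}, The Bieberbach conjecture, Math. Surveys Monogr. \textbf{21}, Amer. Math. Soc., 1986, 185--197.

\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{Uniform domains}, T\^ohoku Math. J. (2) \textbf{40} (1988), 101--118.

\bibitem{Zhuravlev} I. V. Zhuravlev, \emph{Univalent functions and Teichm\"uller spaces}, Soviet Math. Dokl. \textbf{21} (1980), 252--255.

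\end{thebibliography}

\end{document}
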